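\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}

\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\T}{\mathbb{T}_6}
\newcommand{\w}{\omega}
\newcommand{\ww}{\overline{\omega}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}

\title{Spectral Characterizations of Signed Directed Graphs\\ on Arbitrary Clique Expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A signed directed graph is represented by a Hermitian matrix whose nonzero entries are sixth roots of unity. Wissing and Van Dam found one-parameter families of clique expansions of $C_4$, $P_4$ and $C_5$ that admit a signature which is determined by its spectrum, up to switching isomorphism. We show that every clique expansion of every connected graph $G$ admits such a signature, provided that all cliques are large in terms of $G$. No relation between the clique sizes is required, and the signature may be prescribed on a copy of $G$. We also show that the threshold cannot be chosen independently of $G$, and that for some $G$ the all-positive signature fails on every large expansion.

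\medskip\noindent\textit{Keywords:} Complex unit gain graphs, Cospectrality, Clique expansions, Eisenstein integers, Principal minors
\end{abstract}

\section{Introduction}

Almost all graphs are conjectured to be determined by their spectrum \cite{vDH}, but the property is hard to establish for a given graph. Koval and Kwan \cite{KK} constructed exponentially many such graphs, and Xiang \cite{Xiang} recently proved the conjecture for the generalized spectrum, which also records the spectrum of the complement. For graphs obtained by blowing up the vertices of a fixed graph, the usual approach is to classify all graphs with few eigenvalues other than $-1$ and $0$; see \cite{CH,Haemers}. This is practical only when the fixed graph is very small.

We consider the question for \textit{signed directed graphs}, that is, gain graphs over the sixth roots of unity. Their matrices include those of graphs and signed graphs, as well as Mohar's Hermitian matrices of the second kind \cite{Mohar20}, so many more potential cospectral mates have to be excluded. Following Mohar's definition for mixed graphs \cite{Mohar16}, Wissing and Van Dam \cite{WvD} call a signed digraph DES if it is switching isomorphic to every signed digraph with the same spectrum. Their main results provide DES signatures on several clique expansions of $C_4$, $P_4$ and $C_5$. In each of these, a single clique is allowed to grow. The proofs count edges and triangles, and use that there are only two non-negative eigenvalues.

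Our main result, Theorem \ref{thm:main}, removes both the restriction on the base graph and the restriction to one free clique size.
\begin{quote}
\textit{For every connected graph $G$ there is a number $t_0$ such that every clique expansion of $G$ whose cliques have at least $t_0$ vertices admits a DES signature.}
\end{quote}
For $C_4$, $P_4$ and $C_5$, a very simple signature works for almost all clique sizes: make the cycle negative, if there is one, and orient one edge in each clique (Corollary \ref{cor:real}).

Two natural strengthenings of the main result are false. The all-positive signature does not always work, and $t_0$ cannot be an absolute constant (Propositions \ref{prop:positive} and \ref{prop:threshold}). Our proof does not give an explicit $t_0$. It also does not reprove the particular families of \cite{WvD}, in which all cliques but one are small.

Sections \ref{sec:prelim} and \ref{sec:elem} contain the notation and some elementary facts on expansions. In Section \ref{sec:mates}, we describe the cospectral mates of expansions with one arc in each clique. Section \ref{sec:des} applies this description to spectral determination, and Section \ref{sec:open} lists open questions.

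The main tool is the inverse of the adjacency matrix. Our signatures have determinant $\pm1$, so the inverse is integral for every cospectral mate as well. It assigns a short integral vector to each large clique of the mate, and its trace forces each of these vectors to mark a single arc. What remains is to recover a matrix of bounded order from some of its principal minors. For this we use a theorem of Hartfiel and Loewy \cite{HL,Loewy}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic definitions}

Let $\w=(1+i\sqrt3)/2$ and $\T=\{\w^j: j\in\mathbb Z\}$, so that $\w+\ww=1$ and $\w-1=\w^2$. A vector or matrix is \textit{integral} if its entries lie in $\mathbb Z[\w]$. Nonzero elements of $\mathbb Z[\w]$ have modulus at least $1$, with equality exactly on $\T$. The determinant of an integral Hermitian matrix is an ordinary integer.

A \textit{signed digraph} $\Phi$ is given by its \textit{Eisenstein matrix} $\E(\Phi)$, which is a Hermitian matrix with zero diagonal and entries in $\T\cup\{0\}$. The nonzero entries are the \textit{gains}. They form a \textit{signature} on the underlying graph. \textit{Switching} conjugates $\E(\Phi)$ by a diagonal matrix over $\T$, and the \textit{converse} of $\Phi$ has matrix $\E(\Phi)^\top$. Two signed digraphs are \textit{switching isomorphic}, written $\Phi\sim\Phi'$, if they are related by switching, relabeling and possibly taking the converse. We call $\Phi$ \textit{determined by its $\E$-spectrum} (DES) if $\Phi\sim\Phi'$ for every $\Phi'$ cospectral to $\Phi$.

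We write $M(\Phi)=\E(\Phi)+I$, and call $\Phi$ \textit{unimodular} if $\det M(\Phi)=\pm1$. Submatrices are denoted $N[U,U']$ and $N[U]=N[U,U]$, and the $e_u$ are the standard basis vectors. Further, $[m]=\{1,\dots,m\}$, $|t|=\sum_i t_i$ and $t^U=\prod_{i\in U}t_i$.

The \textit{graph} of a Hermitian matrix records its nonzero off-diagonal entries. If two Hermitian matrices with a connected graph are diagonally similar, then the entries of the diagonal matrix have equal moduli, so it may be taken unitary. If the two matrices have entries in $\T\cup\{0\}$, then it may be taken over $\T$.

\begin{lemma}[Hartfiel and Loewy \cite{HL,Loewy}; see also \cite{CGGR}]\label{lem:HL}
Let $N$ be a Hermitian matrix of order at least $4$ with a connected graph. Suppose that $N[U,U']$ has rank at least $2$ for every partition $(U,U')$ of the indices with $|U|,|U'|\ge2$. Then every matrix with the same corresponding principal minors as $N$ is diagonally similar to $N$ or to $N^\top$.
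\end{lemma}

We will also use the standard identity
\begin{equation}\label{eq:sylv}
\det(xI-S-Y^*BY)=\det(xI-S)\,\det\bigl(I-BY(xI-S)^{-1}Y^*\bigr).
\end{equation}

\subsection{Expansions}

To \textit{substitute} a signed digraph for a vertex $v$ is to replace $v$ by a copy of that signed digraph, each vertex of which inherits the gains between $v$ and the remaining vertices. The \textit{clique expansion} $CE(\Phi,\tau)$ is obtained by substituting the complete graph $K_{\tau_v}$, with all gains $1$, for each vertex $v$. Thus $M(CE(\Phi,\tau))$ arises from $M(\Phi)$ by repeating rows and columns. Vertices with equal columns in $M$ are \textit{pseudotwins}.

If $\Lambda$ is a signed digraph with a distinguished set $W$ of vertices and $\sigma\in\mathbb N^W$, then $\Lambda(\sigma)$ denotes the clique expansion with sizes $\sigma_w$ on $W$ and $1$ elsewhere. In this situation we always write $V=V(\Lambda)$ and $R=V\setminus W$. The sum of the principal minors of order $j$ of $M(\Lambda(\sigma))$ is determined by the spectrum, and it equals
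\begin{equation}\label{eq:minors}
\sum_{U\subseteq V,\ |U|=j}\sigma^{U\cap W}\det M(\Lambda)[U].
\end{equation}

As in \cite{WvD}, let $K_n^*$ be obtained from $K_n$ by giving one edge the gain $\w$.

\begin{definition}
Let $\Theta$ be a signed digraph on $[m]$ and let $t\in\mathbb N^m$. The \textit{starred expansion} $\Theta^*(t)$ is obtained by substituting $K^*_{t_i+2}$ for each vertex $i$.
\end{definition}

Note that $\Theta^*(t)=\Lambda(t)$, where $\Lambda=\Theta^*(1,\dots,1)$ and $R$ consists of the ends of the $m$ new arcs. Since $K_n^*$ is isomorphic to its converse, switching $\Theta$ or taking its converse does not change the switching isomorphism class of $\Theta^*(t)$.

\section{Elementary results}\label{sec:elem}

\subsection{Characteristic polynomials}

Let $M=M(\Lambda)$ and suppose that $B=M[W]$ is invertible, of order $m$. Put
\begin{equation}\label{eq:YS}
Y=B^{-1}M[W,V],\qquad S=M-Y^*BY .
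\end{equation}
Then $Se_u=0$ whenever column $u$ of $M$ lies in the span of the columns indexed by $W$. Let $Y_R$ consist of the columns of $Y$ indexed by $R$, and define
\[
Q_\Lambda(x)=xY_R(xI-S[R])^{-1}Y_R^*-xB^{-1}.
\]
Passing from $\Lambda$ to $\Lambda(\sigma)$ repeats the columns $e_w$ of $Y$ and pads $S$ with zeros. Hence \eqref{eq:sylv} gives
\begin{equation}\label{eq:char}
\det\bigl(xI-M(\Lambda(\sigma))\bigr)=\det(-B)\,x^{|\sigma|-m}\det(xI-S[R])\,\det\bigl(\diag(\sigma)+Q_\Lambda(x)\bigr).
\end{equation}

\begin{lemma}\label{lem:star}
Let $\Theta$ be unimodular of order $m$, let $B=M(\Theta)$ and let $n=|t|+2m$. Then
\[
\det\bigl(xI-M(\Theta^*(t))\bigr)=\det(-B)\,x^{n-3m}(x^2-1)^m\det\bigl(\diag(t)+Q(x)\bigr),
\]
where
\[
Q(x)=\frac{x(2x-1)}{x^2-1}\,I-xB^{-1}.
\]
In particular, $M(\Theta^*(t))$ has rank $3m$, its nonzero eigenvalues have product $\pm t_1\cdots t_m$, and $\det\E(\Theta^*(t))=\pm1$.
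\end{lemma}

\begin{proof}
Here $Ye_u=e_i$ for every vertex $u$ of the $i$th clique, and $S[R]$ is the direct sum of $m$ copies of
\[
S_0=\begin{bmatrix}0&\w^2\\ \ww^2&0\end{bmatrix}.
\]
The entries of $(xI-S_0)^{-1}$ sum to $(2x-1)/(x^2-1)$, so the formula is a special case of \eqref{eq:char}. The remaining claims follow by letting $x\to0$ and $x\to1$.
\end{proof}

\subsection{Expansions with determinant $\pm1$}

A determinant that stays equal to $\pm1$ while the cliques grow has strong consequences.

\begin{lemma}\label{lem:inverse}
Suppose that $\det\E(\Lambda(\sigma))=\pm1$ for vectors $\sigma\in\mathbb N^W$ with arbitrarily large minimum entry. Then this holds for all $\sigma$. Moreover, with $\E=\E(\Lambda)$ and $M=M(\Lambda)$, the vectors $p_w=\E^{-1}Me_w$, $w\in W$, have the following properties.
\begin{enumerate}
\item[(i)] Each $p_w$ is integral, vanishes on $W$, and satisfies $p_w^*\E p_w=1$.
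\item[(ii)] $\Tr\E(\Lambda(\sigma))^{-1}=-\sum_w\sigma_w(1+\|p_w\|^2)+O(1)$.
\item[(iii)] The matrix $\E(\Lambda(\sigma))^{-1}$ has an eigenvalue $-\mu+O(1)$ for each nonzero eigenvalue $\mu$ of $L=\sum_w\sigma_wp_wp_w^*$, counted with multiplicity. Its other eigenvalues are $O(1)$.
\end{enumerate}
The implied constants depend only on $\Lambda$.
\end{lemma}

\begin{proof}
Extend $\sigma$ by ones on $R$. By \eqref{eq:sylv},
\[
\delta(\sigma):=\det\bigl(-\E(\Lambda(\sigma))\bigr)=\det(I-M\diag(\sigma)),
\]
which is a polynomial that is affine in each $\sigma_w$. We claim that it is constant.

By interlacing, the number of positive eigenvalues of $\Lambda(\sigma)$ is non-decreasing in $\sigma$, and so is the number of non-negative eigenvalues. Both are at most the rank of $M$, so both are constant for $\sigma\ge\sigma^0$, for some $\sigma^0$. This range contains points at which $\delta\neq0$. Hence there is a sign $\varepsilon$ such that $\varepsilon\delta(\sigma)$ is a positive integer for all integer vectors $\sigma\ge\sigma^0$. Being affine in each variable, $\varepsilon\delta$ is then non-decreasing in each variable on this range. It equals $1$ at a point that exceeds $\sigma^0$ in every coordinate. So it equals $1$ on $\sigma^0+\{0,1\}^W$, and therefore everywhere.

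Setting $\sigma_w=0$ for all $w\in W$ shows that $\E_R=\E[R]$ has determinant $\pm1$. Let $F=\E[R,W]$. Taking a Schur complement in $\delta$ gives
\[
\det\bigl(I-(M[W]-F^*\E_R^{-1}F)\diag(\sigma_w)_{w\in W}\bigr)=1
\]
identically. All principal minors of the Hermitian matrix $M[W]-F^*\E_R^{-1}F$ thus vanish, so $M[W]=F^*\E_R^{-1}F$. It follows that $p_w$ is the vector $\E_R^{-1}Fe_w$, extended by zeros, and that $p_w^*\E p_w=M_{ww}=1$. This proves (i).

It also follows that the Schur complement of $\E_R$ in $\E(\Lambda(\sigma))$ is $-I$. Let $P$ be the matrix in which each $\E_R^{-1}Fe_w$ occurs $\sigma_w$ times as a column. Then
\[
\E(\Lambda(\sigma))^{-1}=\begin{bmatrix}\E_R^{-1}&0\\0&0\end{bmatrix}-\begin{bmatrix}P\\-I\end{bmatrix}\begin{bmatrix}P^*&-I\end{bmatrix},
\]
which gives (ii). The nonzero eigenvalues of the subtracted matrix are the eigenvalues of $I+P^*P$, and $PP^*=L[R]$. So (iii) follows from Weyl's inequalities.
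\end{proof}

By Lemma \ref{lem:star}, this applies to $\Theta^*(t)$ when $\Theta$ is unimodular. If the $i$th new arc has $\E_{ab}=\w$, then $\E(\w e_a+\ww e_b)=Me_i$, so $p_i=\w e_a+\ww e_b$. We obtain the following.

\begin{corollary}\label{cor:inverse}
If $\Theta$ is unimodular, then $\E(\Theta^*(t))^{-1}$ has trace $-3|t|+O(1)$. It has the $m$ eigenvalues $-2t_i+O(1)$, and its other eigenvalues are $O(1)$.
\end{corollary}

\section{Cospectral mates of starred expansions}\label{sec:mates}

Throughout this section, $\Theta$ is a unimodular signed digraph on $[m]$, and $B=M(\Theta)$. We first show that the cospectral mates of its large starred expansions come in finitely many shapes.

\subsection{Necessary properties}

\begin{definition}\label{def:template}
A \textit{template} is a signed digraph $\Lambda$ with distinguished set $W=[m]$, together with a vector $c\in\mathbb Z^m$, such that the following hold.
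\begin{enumerate}
\item[(a)] The matrix $B'=M(\Lambda)[W]$ has $\det B'=\det B$. In particular, the matrices $Y$ and $S$ that \eqref{eq:YS} associates with $\Lambda$ are integral.
\item[(b)] There are vectors $p_1,\dots,p_m$ with disjoint supports in $R$, each having exactly two nonzero entries, both in $\T$, such that
\[
Yp_i=e_i\quad(i\in[m]),\qquad S=\sum_ip_ip_i^*-\sum_{a\in A}e_ae_a^*,
\]
where $A$ is the union of the supports.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:template}
There are a positive integer $t_*$ and finitely many templates such that, if $\min t\ge t_*$, then every signed digraph cospectral to $\Theta^*(t)$ is switching isomorphic to $\Lambda(t+c)$ for one of these templates $(\Lambda,c)$.
\end{proposition}

\begin{proof}
Suppose not, and enumerate all templates. For each $\nu$, choose $t=t^{(\nu)}$ with $\min t\ge\nu$, and a signed digraph $D_\nu$ cospectral to $\Theta^*(t)$ that is not described by any of the first $\nu$ templates. We obtain a contradiction by finding one template that describes infinitely many $D_\nu$. Asymptotic notation refers to $\nu\to\infty$.

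\smallskip\noindent\textit{Step 1: a fixed pattern.}
The matrix $M(D_\nu)$ has rank $3m$. Its columns are determined by their entries in $3m$ suitable rows, so at most $7^{3m}$ of them are distinct. Proportional columns differ by a factor in $\T$, and may be made equal by switching. Thus $D_\nu$ is, up to switching, a clique expansion of one of finitely many signed digraphs whose matrices $M$ have no proportional columns. Pass to a subsequence on which this signed digraph is fixed and each clique size is either constant or tends to infinity.

Then $D_\nu\sim\Lambda(\sigma)$ for a fixed $\Lambda$ and $W$, where $\min\sigma\to\infty$. The matrix $M=M(\Lambda)$ has rank $3m$, and no two of its columns indexed by $W$ are proportional. Let $\E=\E(\Lambda)$. By Lemma \ref{lem:star}, Lemma \ref{lem:inverse} applies and provides vectors $p_w=\E^{-1}Me_w$. These satisfy the same linear relations as the columns $Me_w$.

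\smallskip\noindent\textit{Step 2: the vectors $p_w$ are short.}
Since $p_w^*\E p_w=1$ and $\E$ has zero diagonal, $p_w$ has at least two nonzero entries. Hence $\|p_w\|^2\ge2$. Comparing Lemma \ref{lem:inverse}(ii) with Corollary \ref{cor:inverse}, and using $|\sigma|=|t|+O(1)$, we find
\[
\sum_{w\in W}\sigma_w(\|p_w\|^2-2)=O(1).
\]
So every $p_w$ has exactly two nonzero entries, both in $\T$.

\smallskip\noindent\textit{Step 3: their supports are disjoint.}
All nonzero eigenvalues of $L=\sum_w\sigma_wp_wp_w^*$ tend to infinity, since $\min\sigma$ does. By Lemma \ref{lem:inverse}(iii) and Corollary \ref{cor:inverse}, $L$ has rank $m$ and nonzero eigenvalues $2t_i+O(1)$. Let $\mathcal B$ be the collection of $m$-subsets $U\subseteq W$ for which the $p_w$, $w\in U$, are independent, and let $\gamma_U$ be the determinant of their Gram matrix. The Cauchy--Binet formula gives
\begin{equation}\label{eq:CB}
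\sum_{U\in\mathcal B}\sigma^U\,2^{-m}\gamma_U=(1+o(1))\,t_1\cdots t_m.
\end{equation}
By Hadamard's inequality $2^{-m}\gamma_U\le1$, with equality only if the vectors are orthogonal.

Next, write $M=X^*\Delta X$ with $\Delta$ real, diagonal and invertible of order $3m$. This shows that the nonzero principal minors of order $3m$ of $M$ all have the same sign, and that they correspond exactly to the column bases of $M$. Every $U\in\mathcal B$ extends to a column basis by means of $2m$ vertices of $R$, so
\[
\kappa_U:=\sum_{A\subseteq R,\ |A|=2m}\bigl|\det M[U\cup A]\bigr|
\]
is a positive integer. By \eqref{eq:minors} and Lemma \ref{lem:star},
\begin{equation}\label{eq:pdet}
\sum_{U\in\mathcal B}\sigma^U\kappa_U\le t_1\cdots t_m.
\end{equation}
The numbers $\gamma_U$ and $\kappa_U$ do not depend on $\nu$. So \eqref{eq:CB} and \eqref{eq:pdet} force $2^{-m}\gamma_U\ge\kappa_U$ for some $U\in\mathcal B$. For this $U$, we have $\kappa_U=1$ and the $p_w$, $w\in U$, are orthogonal.

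Two of these vectors cannot have exactly one common vertex in their supports. If they had the same support, then up to a factor in $\T$ they would be $(\alpha,\beta)$ and $(\alpha,-\beta)$. The form $p^*\E p$ takes opposite values on such a pair, contrary to Lemma \ref{lem:inverse}(i). So the supports are disjoint. Any further $p_w$ lies in the span of these $m$ vectors and has two nonzero entries. It is therefore proportional to one of them, which Step 1 excludes. Hence $W=U$.

The nonzero eigenvalues of $L$ are now the numbers $2\sigma_w$. On a further subsequence, we may thus label $W=[m]$ so that $\sigma=t+c$ for a fixed $c\in\mathbb Z^m$.

\smallskip\noindent\textit{Step 4: $(\Lambda,c)$ is a template.}
Apply \eqref{eq:minors} with $j=m$ to $\Lambda(t+c)$ and to $\Theta^*(t)$, and divide by $t_1\cdots t_m$. In the limit we get $\det B'=\det B$, which is (a).

Let $H$ be the span of the columns $Me_i$, $i\in W$. As $\kappa_W=1$, exactly one set $A\subseteq R$ indexes a basis of the column space modulo $H$. Every column outside $H$ belongs to such a basis. So for $z\in R\setminus A$ we have $Me_z\in H$, and the kernel of $M$ contains a vector $e_z-\sum_{i\in W}\alpha_ie_i$. On the other hand,
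\begin{equation}\label{eq:Mp}
Mp_i=Me_i+p_i,
\end{equation}
so $p_i$ lies in the column space of $M$ and is orthogonal to the kernel. Since $p_i$ vanishes on $W$, it vanishes at $z$. Therefore the supports of the $p_i$ partition the $2m$-set $A$, and $S$ vanishes outside $A\times A$. From \eqref{eq:Mp} we also get $Yp_i=e_i$, and then $Sp_i=Mp_i-Me_i=p_i$.

Finally, compare \eqref{eq:char} with Lemma \ref{lem:star} for a fixed large $x$, and divide by $x^{n-3m}t_1\cdots t_m$. In the limit,
\[
\det(xI-S[A])=(x^2-1)^m.
\]
So $S[A]$ is the identity on the span of the $p_i$, and minus the identity on its orthogonal complement. This is (b).
\end{proof}

\subsection{Excluding numerical coincidences}

We now eliminate the templates that match the spectrum only for special $t$. For later use, we keep track of the equations that such $t$ satisfy.

\begin{theorem}\label{thm:mates}
Let $\I$ be a collection of subsets of $[m]$ that contains all singletons. There are finitely many real polynomials $f_1,\dots,f_q$ in $t_1,\dots,t_m$ with the following properties.
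\begin{enumerate}
\item[(i)] Each $f_j$ is affine in every variable, and has a nonzero coefficient at $t^{[m]\setminus U}$ for some $U\in\I$.
\item[(ii)] Suppose that $\min t\ge t_*$ and $f_j(t)\ne0$ for all $j$. Then every signed digraph cospectral to $\Theta^*(t)$ is switching isomorphic to $\Psi^*(t)$, for a unimodular $\Psi$ on $[m]$ with
\[
\det M(\Psi)^{-1}[U]=\det M(\Theta)^{-1}[U]\quad\text{for all }U\in\I.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $(\Lambda,c)$ be one of the templates of Proposition \ref{prop:template}, and put $Q'(x)=\diag(c)+Q_\Lambda(x)$. If $\Lambda(t+c)$ is cospectral to $\Theta^*(t)$, then \eqref{eq:char} and Lemma \ref{lem:star} give $\det(\diag(t)+Q'(x))=\det(\diag(t)+Q(x))$. That is,
\begin{equation}\label{eq:f}
\sum_{U\subseteq[m]}t^{[m]\setminus U}\bigl(\det Q'(x)[U]-\det Q(x)[U]\bigr)=0.
\end{equation}
Suppose that $\det Q'(x)[U]$ and $\det Q(x)[U]$ are different rational functions for some $U\in\I$. Choose a real $x$, not a pole of $Q$ or $Q'$, at which they differ, and take the left side of \eqref{eq:f} as one of the $f_j$. Doing so for all such templates gives polynomials satisfying (i).

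Now let $t$ be as in (ii). Any cospectral mate is switching isomorphic to $\Lambda(t+c)$, for a template with $\det Q'(x)[U]=\det Q(x)[U]$ for all $U\in\I$. In particular, $Q'$ and $Q$ have equal diagonals. As $x\to\infty$,
\[
Q'(x)=-xB'^{-1}+\diag(c)+Y_RY_R^*+O(1/x),\qquad Q(x)=-xB^{-1}+2I+O(1/x).
\]
Comparing the traces of the constant terms, and then the orders of the two signed digraphs, we find
\[
\sum_ic_i+\sum_{u\in R}\|Ye_u\|^2=2m=\sum_ic_i+|R|.
\]
No column of $Y$ is zero, because $M(\Lambda)=Y^*B'Y+S$ has diagonal entries $1$ and $S$ has zero diagonal. Hence every column of $Y$ has norm $1$. After switching on $R$, which does not change $Q'$, every column is a standard basis vector.

Let $\{a,b\}$ be the support of $p_i$. From $Yp_i=e_i$ it follows that $Ye_a=Ye_b=e_i$, and that the two entries of $p_i$ have sum $1$. These entries are therefore $\w$ and $\ww$, and the gain of $ab$ is $1+\w^{\pm2}=\w^{\pm1}$. Let $\Psi$ be the signed digraph with $M(\Psi)=B'$. We have shown that $\Lambda(t+c)\sim\Psi^*(t+c')$, where $c_i'-c_i$ counts the vertices $z\in R\setminus A$ with $Ye_z=e_i$. Moreover,
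\[
Q'(x)=\diag(c')+\frac{x(2x-1)}{x^2-1}\,I-xB'^{-1}.
\]
Comparing diagonals at $x=0$ gives $c'=0$. Dividing $\det Q'(x)[U]=\det Q(x)[U]$ by $(-x)^{|U|}$ and letting $x\to\infty$ gives $\det B'^{-1}[U]=\det B^{-1}[U]$ for $U\in\I$.
\end{proof}

\section{Cospectrality and determination}\label{sec:des}

\subsection{Paths and cycles}

If all gains of $\Theta$ are real, then Theorem \ref{thm:mates} gives spectral determination at once.

\begin{corollary}\label{cor:real}
Let $\Theta$ be a unimodular signed digraph on $[m]$ with gains $\pm1$. There is a nonzero polynomial $f$ such that $\Theta^*(t)$ is DES whenever $\min t\ge t_*$ and $f(t)\neq0$. In particular, $\Theta^*(t)$ is DES for all but $O(s^{m-1})$ of the vectors $t\in[s]^m$.
\end{corollary}

\begin{proof}
Let $\I$ consist of all subsets of $[m]$, and let $f=f_1\cdots f_q$. By Jacobi's identity for complementary minors, the matrices $M(\Psi)$ and $M(\Theta)$ in Theorem \ref{thm:mates} have equal principal minors. We now follow the argument of Engel and Schneider \cite{ES}. The minors of order $2$ determine the underlying graph, and the minor on a chordless cycle then determines the real part of the product of its gains. In $\Theta$ these products are $\pm1$, so they are the same in $\Psi$. Splitting cycles along chords shows that the products agree on all cycles. Hence $\Psi$ is a switching of $\Theta$.
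\end{proof}

The path $P_4$ is unimodular, and so are $C_4$ and $C_5$ with one negative edge; the determinants are $-1$, $1$ and $-1$. For each of the three base graphs of \cite{WvD}, we thus have an explicit signature that is DES on almost all clique expansions.

\subsection{Arbitrary connected graphs}

A general graph need not have a unimodular signature, and a prescribed vector of clique sizes may be a zero of some $f_j$. We solve both problems by dividing each clique into several parts. Only the sum of the sizes of these parts is then prescribed. The price is that we lose access to some principal minors, so we need a signed digraph that is determined by the remaining ones.

As in split decomposition \cite{Cun}, call a connected graph \textit{prime} if it has no vertex partition $(U,U')$ with $|U|,|U'|\ge2$ whose crossing edges form a complete bipartite graph. The nonzero entries of a matrix of rank one form a rectangle. So a Hermitian matrix of order at least $4$ with a prime graph satisfies the hypotheses of Lemma \ref{lem:HL}. The following facts are well known.

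\begin{lemma}\label{lem:prime}
Cycles of length at least $5$ are prime. Further, let a vertex $v$ of degree at least $2$ be added to a prime graph with at least five vertices. The result is prime, unless some vertex $u\neq v$ has the same neighbors as $v$ outside $\{u,v\}$.
\end{lemma}

\begin{proof}
In a cycle, the number of crossing edges is even. If the length is at least $5$ and these edges form a complete bipartite graph, then they are two adjacent edges, so one side is a single vertex. For the second claim, consider an offending partition with $v\in U$. Deleting $v$ shows that $U=\{u,v\}$ for some $u$. Both $u$ and $v$ have neighbors in $U'$, so they have the same neighbors there.
\end{proof}

\begin{lemma}\label{lem:rigid}
Let $\Phi$ be a signed digraph on a connected graph $G$ with $k$ vertices. There is a unimodular signed digraph $\Theta$ of order at most $45k$ with the following properties.
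\begin{enumerate}
\item[(i)] Its underlying graph is a clique expansion of $G$, with cliques $\Omega_1,\dots,\Omega_k$ of size at least $4$, and it induces $\Phi$ on a transversal of these cliques.
\item[(ii)] Let $\I$ consist of the vertex sets that omit at least two vertices of every $\Omega_i$. If $\Psi$ is unimodular on the same vertex set and $\det M(\Psi)^{-1}[U]=\det M(\Theta)^{-1}[U]$ for all $U\in\I$, then $\Psi$ is a switching of $\Theta$ or of its converse.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho=\w^2$. First substitute a transitive triangle, whose three arcs have gain $\w$, for every vertex of $\Phi$. Call the result $\Theta_0$, with vertex set $V_0$. With $J$ the all-ones matrix of order $3$,
\[
M_0:=M(\Theta_0)=M(\Phi)\otimes J+I_k\otimes\Sigma,\qquad
\Sigma=\begin{bmatrix}0&\rho&\rho\\ \bar\rho&0&\rho\\ \bar\rho&\bar\rho&0\end{bmatrix}.
\]
We have $\det\Sigma=-1$ and $\Sigma\,(\w,-1,\ww)^\top=(1,1,1)^\top$, so the entries of $\Sigma^{-1}$ sum to zero. By \eqref{eq:sylv} with $x=0$, we get $\det M_0=(-1)^k$.

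Walk around a spanning tree of $\Theta_0$, and replace one occurrence of each vertex by six consecutive occurrences. This gives a cyclic sequence $o_1,\dots,o_\ell$ with $\ell\le21k$, in which consecutive terms are equal or adjacent. For each $j$, add two pseudotwins $a_j$ and $b_j$ of $o_j$. Then multiply the gains of $a_jb_j$ and of $b_jb_{j+1}$ by $\w$, for all $j$ modulo $\ell$. The resulting signed digraph $\Theta$ has order $3k+2\ell\le45k$ and satisfies (i).

Let $V_a$ and $V_b$ consist of the $a_j$ and the $b_j$, respectively. Let $\Gamma$ be the $3k\times\ell$ matrix with columns $e_{o_j}$. Let $D$ be the Hermitian $\ell\times\ell$ matrix whose only nonzero entries are $D_{j,j+1}=\rho\,(M_0)_{o_jo_{j+1}}$ and their conjugates. With respect to $(V_0,V_a,V_b)$,
\[
Z^*M(\Theta)Z=\begin{bmatrix}M_0&0&0\\0&0&\rho I\\0&\bar\rho I&D\end{bmatrix},
\qquad\text{where }
Z=\begin{bmatrix}I&-\Gamma&-\Gamma\\0&I&0\\0&0&I\end{bmatrix}.
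\]
Hence $\Theta$ is unimodular, and
\[
N:=M(\Theta)^{-1}=\begin{bmatrix}*&\Gamma(D-\bar\rho I)&-\rho\Gamma\\ (D-\rho I)\Gamma^\top&-D&\rho I\\ -\bar\rho\Gamma^\top&\bar\rho I&0\end{bmatrix},
\]
where the first block is irrelevant.

Consider the graph of $N$. The set $V_a$ induces a cycle, and the neighbors of $b_j$ are $a_j$ and $o_j$. If $o_{j-1}=o_j=o_{j+1}=o$, then $N_{oa_j}=\rho+\bar\rho-\bar\rho=\rho$, and $o$ is the only neighbor of $a_j$ in $V_0$. Thus each $o\in V_0$ has four consecutive neighbors in $V_a$ that it shares with no other vertex of $V_0$. For two consecutive ones,
\begin{equation}\label{eq:triangle}
N_{oa_j}N_{a_ja_{j+1}}N_{a_{j+1}o}=-\rho\notin\mathbb R.
\end{equation}

Start from the cycle on $V_a$ and add the vertices of $V_0$ one at a time. A new vertex has at least four neighbors in $V_a$, whereas a vertex of $V_a$ has two. Its unshared neighbors distinguish it from the other vertices of $V_0$. By Lemma \ref{lem:prime}, the set $U_0=V_0\cup V_a$ induces a prime graph. The same holds for $U_0\cup\{b_j\}$, because $b_j$ has degree $2$ and just one neighbor in $V_a$, while each vertex of $U_0$ has at least two. All these sets belong to $\I$, since every $\Omega_i$ contains at least $18$ vertices of $V_b$.

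Now let $\Psi$ be as in (ii), and put $N'=M(\Psi)^{-1}$. Note that $\I$ is closed under taking subsets. By Lemma \ref{lem:HL}, we have $N'[U_0]=N[U_0]$ after a unitary diagonal similarity of $N'$ and possibly a transposition. Apply Lemma \ref{lem:HL} again, to $U_0\cup\{b_j\}$. By \eqref{eq:triangle} there is no transposition this time, and by connectivity the diagonal matrix is scalar on $U_0$. So after rescaling the index $b_j$, the two matrices agree on $U_0\cup\{b_j\}$. Do this for every $j$. Finally, the minors of orders $1$ and $2$ give $N'[V_b]=0$. Thus $M(\Psi)$ is diagonally similar to $M(\Theta)$ or to its transpose, which proves (ii).
\end{proof}

We are ready for the main result.

\begin{theorem}\label{thm:main}
Let $G$ be a connected graph with $k$ vertices. There is a number $t_0$ such that $CE(G,\tau)$ admits a DES signature for every $\tau\in\mathbb N^k$ with $\min\tau\ge t_0$. This signature can be chosen to induce any prescribed signature of $G$ on a transversal of the cliques, and to have at most $135k$ eigenvalues different from $-1$.
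\end{theorem}

\begin{proof}
As $G$ has finitely many signatures, we may fix one. Take $\Theta$ and $\I$ from Lemma \ref{lem:rigid}, label the vertices of $\Theta$ by $[m]$, and take $t_*$ and $f_1,\dots,f_q$ as in Theorem \ref{thm:mates}. The underlying graph of $\Theta^*(t)$ is $CE(G,\tau)$ whenever $t\in\mathbb N^m$ lies in the affine space
\[
\mathcal A=\Bigl\{t\in\mathbb R^m:\ \sum_{u\in\Omega_i}(t_u+2)=\tau_i\text{ for all }i\in[k]\Bigr\}.
\]

We claim that no $f_j$ vanishes identically on $\mathcal A$. By Theorem \ref{thm:mates}(i), some monomial of $f_j$ contains two variables $t_{u_i},t_{v_i}$ from every $\Omega_i$. Since $f_j$ is affine in each variable,
\[
g:=\prod_{i=1}^k(\partial_{u_i}-\partial_{v_i})^2f_j=(-2)^k\prod_{i=1}^k\partial_{u_i}\partial_{v_i}f_j
\]
is a nonzero polynomial that does not involve $t_{u_1},\dots,t_{u_k}$. The other variables are free on $\mathcal A$, so $g$ does not vanish identically there. The operators $\partial_{u_i}-\partial_{v_i}$ differentiate along $\mathcal A$, and the claim follows.

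Now parametrize $\mathcal A$ by eliminating one variable from each $\Omega_i$. The product $f_1\cdots f_q$ becomes a nonzero polynomial of degree at most $qm$. It is therefore nonzero at some point of $\{t_*,\dots,t_*+qm\}^{m-k}$. If $\min\tau\ge t_0:=m(t_*+qm+2)$, then the eliminated coordinates of this point $t$ are also integers that are at least $t_*$.

By Theorem \ref{thm:mates}(ii) and Lemma \ref{lem:rigid}(ii), every signed digraph cospectral to $\Theta^*(t)$ is switching isomorphic to $\Psi^*(t)$, where $\Psi$ is a switching of $\Theta$ or of its converse. Hence $\Theta^*(t)$ is DES. The remaining claims follow from Lemma \ref{lem:rigid}(i) and the fact that $M(\Theta^*(t))$ has rank $3m\le135k$.
\end{proof}

\subsection{Two limitations}

One might hope that the gains in Theorem \ref{thm:main} are an artifact of the proof. They are not.

\begin{proposition}\label{prop:positive}
There is a connected graph $G$ on $11$ vertices such that $CE(G,\tau)$, with all gains equal to $1$, is not DES for any $\tau$ with $\min\tau\ge2$.
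\end{proposition}

\begin{proof}
Let $G$ consist of the independent set $[3]$ and a clique on the eight subsets $X\subseteq[3]$, each of which is adjacent to its elements. Let $d_X=(-1)^{|X|}$, and let $d$ vanish on the independent set. On the eight subsets, each row of $M=M(G)$ is an affine function of the indicator vector of $X$. The alternating sum over the $3$-cube annihilates polynomials of degree at most $2$, so $M\diag(d)M=0$. Also, $\Tr(M\diag(d))=\sum_Xd_X=0$. Therefore
\[
\Tr\bigl(M\diag(\tau+d)\bigr)^j=\Tr\bigl(M\diag(\tau)\bigr)^j\quad\text{for all }j\ge1,
\]
and $CE(G,\tau+d)$ is cospectral to $CE(G,\tau)$. These graphs have different numbers of vertices that are adjacent to all others.
\end{proof}

Nor can $t_0$ be an absolute constant. The proof exchanges pendant pieces, in the spirit of Schwenk \cite{Schwenk}.

\begin{proposition}\label{prop:threshold}
For every $s\ge1$, there is a connected graph $G$ on $2^{O(s^2)}$ vertices such that $CE(G,(s,\dots,s))$ has no DES signature. Thus, for infinitely many $k$, some graph with $k$ vertices requires $t_0=\Omega(\sqrt{\log k})$.
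\end{proposition}

\begin{proof}
Let $h\ge4$ be even. Let $G$ consist of the clique $[h]$ and an independent set on the $(h/2)$-subsets $X\subseteq[h]$, each of which is adjacent to its elements. Take any signature on the expansion. Let $\E_X$ be the $s\times s$ block on the clique of $X$, and let $F_X$ be the $hs\times s$ block that joins the cliques of $[h]$ to it.

We can select $\ell=\lceil 6^{-s^2}\binom h{h/2}\rceil$ subsets $X$ with a common block $\E_X=\E_0$. Each $F_X\otimes\overline{F_X}$ has $h^2s^4$ entries, all of the form $\alpha+\beta\w$ with $\alpha,\beta\in\{0,\pm1\}$. The sums of these matrices over the $2^\ell$ subcollections thus take at most $(2\ell+1)^{2h^2s^4}$ values. This is less than $2^\ell$ if $h$ is a sufficiently large constant multiple of $s^2$. So there are distinct subcollections $\mathcal X_1,\mathcal X_2$ with equal sums, and we may take them disjoint. The number of nonzero entries of $F_X$ is a linear function of $F_X\otimes\overline{F_X}$ and is the same for all $X$. Hence $|\mathcal X_1|=|\mathcal X_2|>0$.

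Replace the cliques of $\mathcal X_2$ by second copies of those of $\mathcal X_1$. This preserves the sum
\[
\sum_XF_X(xI-\E_0)^{-1}F_X^*
\]
over the selected cliques, because each term is linear in $F_X\otimes\overline{F_X}$. Taking a Schur complement, we see that the characteristic polynomial is preserved. The new underlying graph has two non-adjacent vertices whose closed neighborhoods differ in exactly $2s$ vertices. The original graph has none, because no two non-adjacent vertices of $G$ have the same neighbors.
\end{proof}

\section{Open questions}\label{sec:open}

The results above leave the following matters unresolved.

\begin{question}
How fast does the best threshold $t_0$ grow with $k$? Is it bounded for graphs of bounded degree?
\end{question}

\begin{question}
Does Theorem \ref{thm:main} hold for disconnected graphs? Taking the converse of a single component preserves the spectrum, which suggests that a self-converse version of Lemma \ref{lem:rigid} is needed.
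\end{question}

\begin{question}
For a given graph, which sets of vertices may be left unexpanded, as in the families of \cite{WvD}?
\end{question}

\begin{question}
The construction relies on $1=\w+\ww$. Is there an analogue for other gain groups?
\end{question}

\end{document}
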